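\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[margin=3cm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\rep}{\mathrm{rep}}
\newcommand{\val}{\mathrm{val}}
\newcommand{\vv}{\mathbf v}

\title{Multiplying recognizable sets and deciding Presburger definability in abstract numeration systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An abstract numeration system represents the integer $n$ by the $(n+1)$-st word of a regular language. We determine all systems and all integers $m\ge2$ for which multiplication by $m$ preserves recognizability, a problem going back to Lecomte and Rigo. For exponential languages, the answer does not depend on $m$: it is positive exactly when shifting representations by a fixed number of places multiplies their values, up to a bounded error, by a constant greater than $1$. Some power of this constant is then a Pisot number. For polynomial languages, the answer is always positive in degree one, is positive for an explicit set of squares in degree two, and is always negative in higher degree. The criterion is decidable. As an application, we show that it is decidable whether a subset of $\N^d$ recognized in arbitrary abstract numeration systems is definable in Presburger arithmetic. This extends both Muchnik's theorem for integer bases and the theorem of Durand and Mitrofanov in dimension one.
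\end{abstract}

\section{Introduction}

A set $X\subseteq\N$ is $b$-recognizable if a finite automaton accepts the base-$b$ expansions of its elements. Such sets are stable under the maps $X\mapsto mX+r$ \cite{BHMV}, and the size of the resulting minimal automaton is known exactly in a few cases. Alexeev computed it for $m\N$ in integer bases \cite{Alexeev}, and Charlier, Rampersad, Rigo and Waxweiler did so for $m\N$ in the Zeckendorf system \cite{CRRW}. Charlier, Cisternino and Massuir treated the Thue-Morse set \cite{CCM}. They proposed to study $mX+r$ for an arbitrary recognizable set in an arbitrary numeration system, with periodicity problems as their motivation.

The first obstacle to this program is that $mX$ need not be recognizable at all. The natural framework is that of the abstract numeration systems of Lecomte and Rigo \cite{LR}. It contains the integer bases, the positional systems with a regular numeration language and the Dumont-Thomas systems \cite{DT}. The characteristic sequences of its recognizable sets are exactly the binary morphic words \cite{RM}. Translations always preserve recognizability, but in the system built on $a^*b^*$, multiplication by $m$ does so only when $m$ is an odd square \cite{LR}. This raised the problem of describing the systems and the multipliers that preserve recognizability.

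Only partial answers were known. Rigo proved that if the language has $\Theta(n^e)$ words of length at most $n$, then $m$ must be an $e$-th power \cite{Rigo}. Charlier, Rigo and Steiner settled the slender languages and the languages $a_1^*\cdots a_e^*$ \cite{CRS}. For exponential languages, Pisot conditions are known to be sufficient, because they make addition recognizable \cite{Frougny,FS,BH,Rigo,CCDO}. In the other direction, Berend and Frougny showed that normalization in a real base is computable by a finite automaton over all digit alphabets only if the base is a Pisot number \cite{BF}. Their hypothesis provides an automaton that performs the operation. In our problem we only know that each regular language has a regular image.

The second problem concerns periodicity. In an integer base, one can decide whether a recognizable subset of $\N$ is ultimately periodic \cite{Honkala}, and whether a recognizable subset of $\N^d$ is definable in Presburger arithmetic \cite{Muchnik,Leroux}. For abstract numeration systems, the one-dimensional question is equivalent to the HD0L ultimate periodicity problem \cite{HR}, which was solved by Durand \cite{Durand} and Mitrofanov \cite{Mitrofanov}. As pointed out in \cite{CCM}, their methods do not extend to higher dimensions. Muchnik's method does not apply either, since it needs an automaton for addition.

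In the present work we solve both problems. The first solution is the key to the second. We show that a system either has a recognizable addition, or recognizes no Presburger set beyond those definable from the order and congruences. Muchnik's criterion handles the first case, and the second reduces to dimension one.

The paper is organized as follows. Section~\ref{sec:basics} collects the background. In Section~\ref{sec:method} we state the main results and describe the method. Section~\ref{sec:construction} builds the sequences on which the proofs rest. Exponential and polynomial languages are treated in Sections~\ref{sec:exp} and~\ref{sec:poly}. Section~\ref{sec:decision} gives the decision procedure for Presburger definability. In Section~\ref{sec:sc} we return to the state complexity of $mX+r$, and Section~\ref{sec:conclusion} lists some open problems.

\section{Basics}\label{sec:basics}

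We write $[\![m,n]\!]=\{m,\ldots,n\}$. An \emph{abstract numeration system}, or simply a \emph{system}, is a triple $S=(L,A,<)$ where $L$ is an infinite regular language over the ordered alphabet $(A,<)$. Words are ordered by length and then lexicographically, and $\rep(n)=\rep_S(n)$ is the $(n+1)$-st word of $L$. Let $\vv(n)$ be the number of words of $L$ of length at most $n$. Either $\vv(n)=\Theta(n^e)$ for an integer $e\ge1$, or $\vv(n)$ grows exponentially \cite{SYZS}. We say that $S$ has \emph{polynomial growth of degree $e$} or \emph{exponential growth}. The type of growth can be read off an automaton for $L$.

We add a padding letter $\#$, smaller than all other letters, and put $A_\#=A\cup\{\#\}$. For \emph{every} word $u\in A_\#^*$, let $\val(u)$ be the number of words of $\#^*L$ that have length $|u|$ and are lexicographically smaller than $u$. Then $\val(\#u)=\val(u)$ and $\val(\rep(n))=n$.

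Let $S_1,\ldots,S_d$ be systems. A set $X\subseteq\N^d$ is \emph{$(S_1,\ldots,S_d)$-recognizable} if the tuples of words of equal length $(w_1,\ldots,w_d)$ with $w_i\in\#^*\rep_{S_i}(x_i)$ for some $x\in X$ form a regular language; see \cite{CCS}. If all $S_i$ equal $S$, we say that $X$ is \emph{$S$-recognizable}. We use the following standard facts.
\begin{itemize}
\item[(F1)] The order and the ultimately periodic sets are effectively recognizable in every system \cite{LR}. Every relation defined by a first-order formula from recognizable relations, each variable being attached to one system, is effectively recognizable, and such sentences are decidable. In particular, translations preserve recognizability.
\item[(F2)] Let $R\subseteq\N^2$ be $(S,S')$-recognizable with finite sections $R_x=\{y\colon(x,y)\in R\}$. By the pumping lemma, there is a computable $C$ with $|\rep_{S'}(y)|\le|\rep_S(x)|+C$ on $R$. It is decidable whether the cardinalities of the $R_x$ are bounded. Indeed, they count the accepting paths of the words $\#^C\rep_S(x)$ in a nondeterministic automaton, and finite ambiguity is decidable \cite{WS}.
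\end{itemize}

A \emph{Presburger set} is a subset of $\N^d$ that is first-order definable in $\langle\N,+\rangle$. For $d=1$, these are the ultimately periodic sets. A function $\N\to\N$ with a Presburger graph is ultimately affine on each residue class modulo some integer.

\begin{theorem}[Durand \cite{Durand}, Mitrofanov \cite{Mitrofanov}; see \cite{HR}]\label{thm:DM}
Given a system $S$ and an $S$-recognizable set $X\subseteq\N$, it is decidable whether $X$ is ultimately periodic.
\end{theorem}

\begin{theorem}[Muchnik \cite{Muchnik}]\label{thm:Muchnik}
For each $d$, one can construct a first-order sentence that holds in $\langle\N,+,X\rangle$, for $X\subseteq\N^d$, if and only if $X$ is a Presburger set.
\end{theorem}

Finally, a \emph{Pisot number} is a real algebraic integer greater than $1$ whose other conjugates have modulus less than $1$.

\section{Method}\label{sec:method}

\begin{definition}\label{def:pisot}
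A system is \emph{of Pisot type} if there are an integer $t\ge1$ and a real number $\beta>1$ such that
\[
\sup_{u\in A_\#^*}\big|\val(u\#^t)-\beta^t\,\val(u)\big|<\infty .
\]
\end{definition}

Such a system has exponential growth. We will see that some power of $\beta$ is a Pisot number.

\begin{example}
The integer bases and the Zeckendorf system are of Pisot type with $t=1$. So is the system built on $\{a,b\}^*$, for which $\vv(n)=2^{n+1}-1$. The positional system based on $U_n=2^{n+1}-1$ has the same function $\vv$, but it is not of Pisot type. Indeed, for $u\in1\{0,1\}^*$ we have $\val(u\#^t)=2^t\val(u)+(2^t-1)|u|_1$, where $|u|_1$ is the number of ones in $u$.
\end{example}

Our two main results are the following.

\begin{theorem}\label{thm:main}
Let $S$ be an abstract numeration system and let $m\ge2$. The set $mX$ is $S$-recognizable for every $S$-recognizable $X\subseteq\N$ if and only if one of the following holds.
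\begin{enumerate}
\item The system $S$ has polynomial growth of degree $1$.
\item The system $S$ has polynomial growth of degree $2$ and $m=s^2$ for a positive integer $s$ with $sB\subseteq B$, where $B$ is the finite subset of $\Q/\Z$ given by Definition~\ref{def:B}.
\item The system $S$ is of Pisot type.
\end{enumerate}
Given $S$ and $m$, these conditions are decidable.
\end{theorem}

\begin{theorem}\label{thm:decision}
Given abstract numeration systems $S_1,\ldots,S_d$ and an automaton for an $(S_1,\ldots,S_d)$-recognizable set $X\subseteq\N^d$, it is decidable whether $X$ is a Presburger set.
\end{theorem}

For Theorem~\ref{thm:decision} we need rational multipliers. A rational number $\theta>1$ is \emph{admissible} if $\lfloor\theta X\rfloor=\{\lfloor\theta x\rfloor\colon x\in X\}$ is $S$-recognizable for every $S$-recognizable $X\subseteq\N$. The exponential case of Theorem~\ref{thm:main} is contained in the next statement.

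\begin{theorem}\label{thm:exp}
For a system $S$ of exponential growth, the following conditions are equivalent and decidable.
\begin{enumerate}
\item Some rational $\theta>1$ is admissible.
\item Every rational $\theta>1$ is admissible.
\item The graph of addition is $S$-recognizable.
\item The system $S$ is of Pisot type.
\end{enumerate}
\end{theorem}

The method is as follows. If one multiplier is admissible, then arbitrarily large ones are. The value of a word splits into a main term and error terms, indexed by the eigenvalues of the automaton of $L$. The system imposes a uniform bound on each error term. On a suitable test set $X$, we show that the recognizability of $\lfloor\theta X\rfloor$ forces the error term to be multiplied by $\theta$. For large $\theta$, this violates the bound unless the error term is trivial. Test sets of the form $\val(uv^*w)$ take care of the eigenvalues outside the unit disc and of the eigenvalue $1$. They cannot detect the other eigenvalues of modulus $1$, for which we use a Cantor-like test set.

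\section{Construction of the position sequences}\label{sec:construction}

\subsection{Normalized systems}

Let $(Q,q_0,F,A_\#,\delta)$ be the minimal automaton of $\#^*L$, and write $q_u=\delta(q_0,u)$. Let $M$ be the incidence matrix of its coaccessible part. We have $q_u=q_0$ if and only if $u\in\#^*$, so $1$ is an eigenvalue of $M$. We say that $S$ is \emph{normalized} if no quotient of two distinct nonzero eigenvalues of $M$ is a root of unity.

For $t\ge1$, let $S^{[t]}$ be the system obtained by padding representations to a length divisible by $t$ and reading blocks of $t$ letters as single letters. Its padding letter is $\#^t$, and the function $\val$ is unchanged. The systems $S$ and $S^{[t]}$ have the same recognizable sets in every dimension and the same type of growth. The condition of Definition~\ref{def:pisot} passes from $t$ to its multiples, so one of the two systems is of Pisot type if and only if the other is. The eigenvalues attached to $S^{[t]}$ are $t$-th powers of eigenvalues of $M$. Hence $S^{[t]}$ is normalized for a computable $t$, and we may assume that $S$ is normalized whenever this is convenient.

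\begin{lemma}\label{lem:powers}
If $\theta$ is admissible, then so is $\theta^j$ for all $j\ge1$.
\end{lemma}

\begin{proof}
Write $\theta=a/b$ and $f(x)=\lfloor\theta x\rfloor$. Since $f^j(x+b^j)=f^j(x)+a^j$, the difference $\lfloor\theta^jx\rfloor-f^j(x)$ depends only on $x\bmod b^j$. So $\lfloor\theta^jX\rfloor$ is a finite union of translates of sets $f^j(X\cap(b^j\N+r))$.
\end{proof}

\subsection{The space $V$}

Let $\ell_q(n)$ be the number of words of length $n$ accepted from the state $q$. Thus $\ell_{q_0}=\vv$. The \emph{position sequence} of a word $u$ is defined by $p_u(n)=\val(u\#^n)$. The values of the words $uw\in\#^*L$ with $|w|=n$ form the interval
\[
I_u(n)=[\![\,p_u(n),\ p_u(n)+\ell_{q_u}(n)-1\,]\!].
\]
Let $T$ be the shift on sequences, $(Tf)(n)=f(n+1)$. Sorting words by their prefixes gives
\begin{equation}\label{eq:rec}
p_{uw}=T^{|w|}p_u+D_{q_u,w},\qquad\text{where}\quad D_{q,w}=\sum_{|w'|=|w|,\ w'<w}\ell_{\delta(q,w')}.
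\end{equation}
This is the usual formula for values \cite{DT,LR}, written for sequences as in \cite{CCDO}.

Let $\Lambda$ be the group generated by the sequences $\ell_q$, and let $V$ be its complex span, equipped with any norm. The $p_u$ also generate $\Lambda$, because $\ell_{q_u}=p_{u'}-p_{\#u}$ where $u'$ is the lexicographic successor of $\#u$ in $A_\#^{|u|+1}$. Since $T\ell_q=\sum_a\ell_{\delta(q,a)}$, the shift preserves $\Lambda$. Its characteristic polynomial $\chi$ on $V$ has integer coefficients, and the roots of $\chi$ are eigenvalues of $M$. An element of $V$ is determined by its first $\dim V$ terms, so bounded subsets of $\Lambda$ are finite.

Write $V=\bigoplus_\alpha V_\alpha$ for the decomposition into generalized eigenspaces of $T$, and $f^{(\alpha)}$ for the components of $f\in V$. The elements of $V_0$ are the finitely supported sequences of $V$. For $\alpha\ne0$, the elements of $V_\alpha$ have the form $R(n)\alpha^n$ with $R$ a polynomial.

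A word $u$ is \emph{live} if infinitely many words are accepted from $q_u$. If $u$ is not live, then $\ell_{q_u}\in V_0$.

\begin{lemma}\label{lem:live}
For every word $u$, there is a live word $u'$ such that $p_{u'}-p_u\in V_0$.
\end{lemma}

\begin{proof}
As $L$ is infinite, some live word of length $|u|+1$ does not begin with $\#$. So there is a least live word $u'\ge\#u$ of that length. Then $p_{u'}-p_u$ is a sum of sequences $\ell_{q_x}$ with $x$ not live.
\end{proof}

\begin{definition}
A \emph{ray} is a language $\rho=uv^*w\subseteq L$ with $v\ne\varepsilon$ and $q_{uv}=q_u$. The lengths of its words form an arithmetic progression. For such a length $n$, we let $x_\rho(n)$ be the value of the word of length $n$ in $\rho$.
\end{definition}

By the pumping lemma, every infinite regular subset of $L$ contains a ray.

From now on, $c$ and $C$ denote positive constants that may change from line to line. They never depend on the multiplier, on a ray or on a variable word. Constants hidden in $O(\cdot)$ may depend on all objects that have been fixed.

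\section{Systems of exponential growth}\label{sec:exp}

\subsection{Systems of Pisot type}

We start with the easy direction. It is the bounded carry argument of \cite{Frougny,BH,CCDO}.

\begin{proposition}\label{prop:adder}
If $S$ is of Pisot type, then the graph of addition is $S$-recognizable, and an automaton for it can be computed.
\end{proposition}

\begin{proof}
Replacing $S$ by $S^{[t]}$, we may assume that $t=1$. Then $|p_u(n+1)-\beta p_u(n)|\le C$ for all $u$ and $n$. Hence $p_u(n)\beta^{-n}$ has a limit $z_u$, and
\begin{equation}\label{eq:approx}
|p_u(n)-z_u\beta^n|\le C\qquad\text{for all $u$ and $n$.}
\end{equation}
In particular, $\ell_q(n)\le C\beta^n$. By \eqref{eq:rec}, the left quotient of the language of addition by $(u_1,u_2,u_3)$ is determined by the states $q_{u_i}$ and by $f=p_{u_1}+p_{u_2}-p_{u_3}\in\Lambda$. If this quotient is nonempty, then $|f(n)|\le C\beta^n$ for some $n$. By \eqref{eq:approx}, this gives $|z_{u_1}+z_{u_2}-z_{u_3}|\le C$, and then $\|f\|\le C$. So there are finitely many quotients.

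To find the automaton, we enumerate all automata and use (F1) to test whether they define a function satisfying $x+0=x$ and $x+(y+1)=(x+y)+1$.
\end{proof}

In Sections~\ref{sec:ray} to~\ref{sec:salem}, we assume that $S$ is normalized, has exponential growth and has an admissible multiplier. By Lemma~\ref{lem:powers}, it has arbitrarily large ones.

\subsection{The image of a ray}\label{sec:ray}

Let $\beta>1$ be the spectral radius of $M$. By the Perron-Frobenius theorem, the eigenvalues of modulus $\beta$ are products of $\beta$ by roots of unity. As $S$ is normalized, $\beta$ is the only one. Therefore $\vv(n)\sim c_0n^\nu\beta^n$ for some $c_0>0$ and $\nu\in\N$.

Put $V^+=\bigoplus_{|\alpha|>1}V_\alpha$, and let $f^+$ be the component of $f$ in $V^+$. On $V^+$, the powers of $T^{-1}$ tend to $0$ exponentially fast. Let $\xi=a_1a_2\cdots$ be an infinite word and let $u_i=a_1\cdots a_i$. Put
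\[
\pi(\xi)=\sum_{i\ge1}T^{-i}D^+_{q_{u_{i-1}},a_i}\in V^+.
\]
By \eqref{eq:rec},
\begin{equation}\label{eq:pi}
\|\pi(\xi)\|\le C\qquad\text{and}\qquad\|p_{u_i}^+-T^i\pi(\xi)\|\le C.
\end{equation}
For a ray $\rho=uv^*w$, we set $\pi_\rho=\pi(uv^\omega)$. Again by \eqref{eq:rec}, the norm of $p_u-p_u^+$ is polynomially bounded in $|u|$. Hence $x_\rho(n)-\pi_\rho(n)$ is polynomially bounded in $n$. Since $\vv(n-1)\le x_\rho(n)<\vv(n)$, it follows that
\[
x_\rho(n)\sim c_\rho n^\nu\beta^n\qquad\text{with}\quad c_0/\beta\le c_\rho\le c_0.
\]

\begin{lemma}\label{lem:ray}
Let $\theta$ be admissible and let $\rho$ be a ray. There are a ray $\rho'$ and an integer $s$ with $\theta/\beta\le\beta^s\le\theta\beta$ such that
\[
x_{\rho'}(n+s)=\lfloor\theta x_\rho(n)\rfloor
\]
for all $n$ in an infinite arithmetic progression. Moreover, $T^s\pi_{\rho'}=\theta\pi_\rho$.
\end{lemma}

\begin{proof}
The set $\lfloor\theta\,\val(\rho)\rfloor$ is infinite and recognizable, so it contains $\val(\rho')$ for some ray $\rho'$. For each length $n'$ occurring in $\rho'$, there is $n$ with $x_{\rho'}(n')=\lfloor\theta x_\rho(n)\rfloor$. As $n'\to\infty$, we get $c_{\rho'}(n')^\nu\beta^{n'}\sim\theta c_\rho n^\nu\beta^n$. Thus $n'\sim n$, and $\beta^{n'-n}\to\theta c_\rho/c_{\rho'}$. So $n'-n$ is ultimately equal to an integer $s$ with the required properties.

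The sequence $f=T^s\pi_{\rho'}-\theta\pi_\rho\in V^+$ is then polynomially bounded along a progression $n_0+h\N$. Since $S$ is normalized, the $h$-th powers of the eigenvalues are pairwise distinct. If $f$ were nonzero, the series $\sum_kf(n_0+hk)Z^k$ would therefore have a pole in the open unit disc. Hence $f=0$.
\end{proof}

\subsection{The eigenvalues outside the unit disc}

\begin{proposition}\label{prop:expanding}
The space $V^+$ is the line spanned by $(\beta^n)_n$.
\end{proposition}

\begin{proof}
Let $\rho$ be a ray. By Lemma~\ref{lem:ray} and \eqref{eq:pi},
\[
\|(\beta T^{-1})^s\pi_\rho\|=\beta^s\theta^{-1}\|\pi_{\rho'}\|\le C
\]
for arbitrarily large $s$. The operator $\beta T^{-1}$ is unipotent on $V_\beta$, and its eigenvalues on the other summands of $V^+$ have modulus greater than $1$. So the orbit of any vector that it does not fix tends to infinity. Hence $T\pi_\rho=\beta\pi_\rho$.

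Now let $u\in A^+$ be live. Extend $u$ to an infinite word $\xi$ by always appending the least letter that keeps the word live. Then $\xi=u'v^\omega$ for some ray $u'v^*w$. At each step of the extension, the term $D_{q,a}$ in \eqref{eq:rec} belongs to $V_0$. Thus $p_u^+=T^{|u|}\pi(\xi)$, and $Tp_u^+=\beta p_u^+$. By Lemma~\ref{lem:live}, these sequences span $V^+$. So $T$ acts on $V^+$ as multiplication by $\beta$.
\end{proof}

Thus $\nu=0$, and $\beta$ is a simple root of $\chi$ and its only root outside the closed unit disc. Let $P$ be the minimal polynomial of $\beta$. By Kronecker's theorem, the other irreducible factors of $\chi$ are $Z$ or cyclotomic. Since $S$ is normalized and $1$ is an eigenvalue of $M$, we obtain
\begin{equation}\label{eq:chi}
\chi(Z)=Z^a(Z-1)^bP(Z)
\end{equation}
for some $a,b\in\N$.

For $f\in\Lambda$, write $f^+=(z(f)\beta^n)_n$. The decomposition of $f$ is unique and $f$ has rational terms. Hence $z(f)\in\Q(\beta)$ and, for every embedding $\tau$ of $\Q(\beta)$ into $\mathbb C$, the component $f^{(\tau(\beta))}$ is $(\tau(z(f))\,\tau(\beta)^n)_n$. We put $z_u=z(p_u)$ and $c_q=z(\ell_q)\ge0$.

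\subsection{The eigenvalue $1$}\label{sec:one}

Let $\eta_u=p_u^{(1)}$ and $N=T-1$. The operator $N$ is nilpotent on $V_1$. The projection onto $V_1$ is a polynomial in $T$ with rational coefficients, so the $\eta_u$ lie in a lattice. By \eqref{eq:rec}, for every letter $a$,
\begin{equation}\label{eq:eta}
\eta_{ua}-\eta_u=N\eta_u+D^{(1)}_{q_u,a}.
\end{equation}

Suppose that $j\ge1$ and that $N^j\eta_u$ takes finitely many values. By \eqref{eq:eta}, the pairs $(q_u,N^j\eta_u)$ are the states of a finite deterministic automaton $\mathcal D_j$. Moreover, the \emph{increment} $N^{j-1}(\eta_{ua}-\eta_u)$ depends only on the transition of $\mathcal D_j$ that is used. So $N^{j-1}\eta_u$ takes finitely many values if and only if every cycle of $\mathcal D_j$ has total increment $0$.

\begin{proposition}\label{prop:one}
The set $\{\eta_u\colon u\in A_\#^*\}$ is finite.
\end{proposition}

\begin{proof}
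Let $j$ be the least integer such that $N^j\eta_u$ takes finitely many values, and suppose that $j\ge1$. By \eqref{eq:eta} and induction on $i\le j$, we have $\|N^{j-i}\eta_u\|\le C|u|^i$ for nonempty $u$. In particular, $\|\eta_u\|\le C|u|^j$.

Consider any ray $\rho'=u'(v')^*w'$. Let $\alpha\ne1$ be a root of $\chi$ with $|\alpha|\le1$. Either $\alpha=0$, or $\alpha$ is a simple root that is not a root of unity. In both cases \eqref{eq:rec} shows that the component of $p_{u'(v')^k}$ in $V_\alpha$ is bounded as $k$ varies. With \eqref{eq:pi}, this gives, for $n=|u'(v')^kw'|$,
\begin{equation}\label{eq:error}
x_{\rho'}(n)-\pi_{\rho'}(n)=\eta_{u'(v')^kw'}(0)+O(1).
\end{equation}
Consequently,
\begin{equation}\label{eq:upper}
\limsup_n\ n^{-j}\,|x_{\rho'}(n)-\pi_{\rho'}(n)|\le C,
\end{equation}
where $C$ does not depend on $\rho'$.

We now construct a ray for which this quantity has a positive limit. By Lemma~\ref{lem:live} and the minimality of $j$, the vector $N^{j-1}\eta_u$ takes infinitely many values on live words. So there are a live word $u$ and a word $v$ that labels a cycle of $\mathcal D_j$, based at the state reached by $u$, with total increment $g\ne0$. We have $q_u\ne q_0$, since $\eta$ vanishes on $\#^*$. Delete the leading letters $\#$ of $u$ and choose $w$ accepted from $q_u$. Then $\rho=uv^*w$ is a ray.

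Put $Y(k)=\eta_{uv^k}$ and $\Delta Y(k)=Y(k+1)-Y(k)$. On $V_1$ we have $T^{|v|}-1=UN$, where $U$ is invertible and commutes with $N$. By \eqref{eq:rec}, $\Delta Y=UNY+D^{(1)}_{q_u,v}$. Hence
\[
\Delta^jY=U^{j-1}N^{j-1}\Delta Y=U^{j-1}g\qquad\text{and}\qquad UN\Delta^jY=\Delta^{j+1}Y=0.
\]
So $\Delta^jY$ is a fixed nonzero element of $\ker N$, that is, a nonzero constant sequence. It follows that $\eta_{uv^kw}(0)=Y(k)(|w|)+D^{(1)}_{q_u,w}(0)$ is a polynomial in $k$ of degree exactly $j$. By \eqref{eq:error}, $|x_\rho(n)-\pi_\rho(n)|\sim\gamma n^j$ for some $\gamma>0$.

Let $\theta$ be admissible, and take $\rho'$ and $s$ from Lemma~\ref{lem:ray}. For infinitely many $n$,
\[
x_{\rho'}(n+s)-\pi_{\rho'}(n+s)=\theta\big(x_\rho(n)-\pi_\rho(n)\big)+O(1).
\]
By \eqref{eq:upper}, $\theta\gamma\le C$. This is impossible for large $\theta$.
\end{proof}

\subsection{The other eigenvalues on the unit circle}\label{sec:salem}

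\begin{proposition}\label{prop:salem}
The number $\beta$ is a Pisot number.
\end{proposition}

\begin{proof}
Suppose that $\alpha=\tau(\beta)$ is a conjugate of modulus $1$. It is not a root of unity. By \eqref{eq:rec},
\begin{equation}\label{eq:linear}
|\tau(z_x)|\le C|x|\qquad\text{for every word }x.
\end{equation}

\emph{The test set.} Since the growth is exponential, some coaccessible state $q\ne q_0$ carries two distinct cycles of the same length. Concatenating them, we find three cycles at $q$ with labels $v_1<v_2<v_3$ of the same length $h$. The sequence $\ell_q$ is not polynomially bounded, so $c_q>0$. Choose $u\in A^+$ with $q_u=q$ and a word $w$ accepted from $q$. Put
\[
X=\val(u\{v_1,v_3\}^*w).
\]

We have $z(D_{q,v_3}-D_{q,v_1})\ge c_q>0$, so the image $\mu$ of this number under $\tau$ is nonzero. Let $y=y_1\cdots y_k$ with $y_i\in\{v_1,v_3\}$. The partial sums of $\sum_i\alpha^{hi}$ are bounded, so \eqref{eq:rec} gives
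\[
\tau(z_{uy})=\mu\sum_{i\colon y_i=v_3}\alpha^{h(k-i)}+O(1).
\]
At least $k/4$ of the numbers $\alpha^{h(k-i)}$ lie in one quadrant. Taking $y_i=v_3$ exactly for those indices, we find $\gamma>0$ and arbitrarily long words $y\in\{v_1,v_3\}^*$ with
\begin{equation}\label{eq:drift}
|\tau(z_{uy})|\ge\gamma|y|.
\end{equation}

\emph{Locating the gaps.} Fix an admissible $\theta$ and let $Y=\lfloor\theta X\rfloor$. For $y\in\{v_1,v_3\}^*$ and $k\in\N$, put $n=hk$ and
\[
x_{y,k}=\val(uyv_3v_1^kw).
\]
The preceding element of $X$ is $\val(uyv_1v_3^kw)$, and the interval $I_{uyv_2}(n+|w|)$ lies between the two. So for all large $k$, uniformly in $y$, the element $x_{y,k}$ is preceded in $X$ by a gap of length at least $c_q\beta^n/2$. The map $x\mapsto\lfloor\theta x\rfloor$ is increasing and does not shrink distances. Hence the same holds for $\lfloor\theta x_{y,k}\rfloor$ in $Y$.

Write $\rep(\lfloor\theta x_{y,k}\rfloor)=y'w'$ with $|w'|=n$. Since $\vv(n)\sim c_0\beta^n$, we have $|y'|\le|y|+O(1)$, uniformly in $y$ and $k$. Put
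\[
o_{y,k}=\lfloor\theta x_{y,k}\rfloor-p_{y'}(n).
\]
This integer belongs to the set $(Y\cap I_{y'}(n))-p_{y'}(n)$. That set is determined by $n$, by $q_{y'}$ and by the left quotient of $\#^*\rep(Y)$ by $y'$. As $Y$ is recognizable, there are boundedly many such sets for each $n$. Each of them lies in $[0,C\beta^n]$, so it has boundedly many elements that are either its minimum or preceded by a gap of length at least $c_q\beta^n/2$. We conclude that there is $K$ such that, for each large $k$, the integer $o_{y,k}$ takes at most $K$ values as $y$ varies.

\emph{Passing to the limit.} For each $y$, there are finitely many possibilities for $y'$. By a diagonal argument, there is an infinite set of indices $k$ along which, for every $y$, the word $y'$ is ultimately constant. From now on $y'$ denotes this constant word. Since $q_{uy}=q_u$,
\[
x_{y,k}-x_{\varepsilon,k}=(p_{uy}-p_u)(n+h+|w|).
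\]
Hence, along the chosen indices,
\[
\beta^{-n}(o_{y,k}-\theta x_{\varepsilon,k})\longrightarrow\theta\beta^{h+|w|}(z_{uy}-z_u)-z_{y'}.
\]
These limits take at most $K$ values. Indeed, $K+1$ distinct limits would give $K+1$ distinct integers $o_{y,k}$ for some large $k$.

The limits belong to $\Q(\beta)$, so we may apply $\tau$ to them. As $|\alpha|=1$, we get from \eqref{eq:linear} that
\[
\theta\,|\tau(z_{uy})|\le|\tau(z_{y'})|+O(1)\le C|y|+O(1),
\]
uniformly in $y$. By \eqref{eq:drift}, $\theta\gamma\le C$. This is impossible for large $\theta$.
\end{proof}

\subsection{The characterization}

\begin{proof}[Proof of Theorem~\ref{thm:exp}]
We may assume that $S$ is normalized. Consider the following condition.
\begin{itemize}
\item[(P)] The polynomial $\chi$ has the form \eqref{eq:chi}, where $P$ is the minimal polynomial of a Pisot number $\beta$, and the set of all $\eta_u$ is finite.
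\end{itemize}
By Propositions~\ref{prop:expanding}, \ref{prop:one} and~\ref{prop:salem}, item~1 implies (P).

Assume (P). By \eqref{eq:rec}, the components $p_u^{(\alpha)}$ with $|\alpha|<1$ are bounded, and so is $\eta_u$. Thus $(T-\beta)p_u$ is bounded in $V$. Its initial term is $\val(u\#)-\beta\,\val(u)$, so item~4 holds. Item~4 implies item~3 by Proposition~\ref{prop:adder}. Item~3 implies item~2 by (F1), and item~2 implies item~1.

It remains to decide (P). The condition on $\chi$ is decidable. For the second condition, we start from $j=\dim V_1$, for which $N^j\eta_u=0$. As long as $j\ge1$, we build the automaton $\mathcal D_j$ of Section~\ref{sec:one} and test whether all its cycles have total increment $0$. If not, (P) fails. If so, we replace $j$ by $j-1$. The set of all $\eta_u$ is finite exactly when we reach $j=0$.
\end{proof}

\section{Systems of polynomial growth}\label{sec:poly}

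In this section, $S$ is normalized and has polynomial growth of degree $e$. The nontrivial strongly connected components of the coaccessible part of the automaton are then simple cycles. A cycle of length $k$ contributes all $k$-th roots of unity to the spectrum of $M$. So all these cycles are loops, and $V=V_0\oplus V_1$. In what follows, loops are always taken at coaccessible states.

Every sequence in $V$ is ultimately polynomial. We speak of its degree, which is $-1$ for the elements of $V_0$. By \eqref{eq:rec}, the value $\val(uv^kw)$ is also ultimately polynomial in $k$ whenever $q_{uv}=q_u$. Write $\vv(n)\sim\kappa n^e$.

For $q\ne q_0$, the degree of $\ell_q$ is at most $e-1$, because $\ell_q(n)\le\vv(n+i)-\vv(n+i-1)$ for some fixed $i$. If $q$ carries a loop labeled by the letter $v$, then
\begin{equation}\label{eq:exit}
(T-1)\ell_q=\sum_{b\ne v}\ell_{\delta(q,b)}.
\end{equation}
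So the degree drops when we leave $q$, and it drops by exactly $1$ for some letter $b$. If $q$ carries no loop, then some successor of $q$ has the same degree as $q$. Starting from $q_0$, we therefore find a state $q\ne q_0$ that carries a loop and has degree $e-1$.

\subsection{Degree at least three}

\begin{proposition}\label{prop:three}
If $e\ge3$, then no integer $m\ge2$ is admissible.
\end{proposition}

\begin{proof}
Take a state $q\ne q_0$ of degree $e-1$ with a loop labeled by $v$, a word $u\in A^+$ with $q_u=q$, and a letter $b\ne v$ such that $\ell_{\delta(q,b)}$ has degree $e-2$. We assume that $b<v$. If $b>v$, the proof is the same after exchanging left and right. Put
\[
K_i(n)=I_{uv^i}(n-i),\qquad J_i(n)=I_{uv^ib}(n-i-1),\qquad a_n=\val(uv^n).
\]
For fixed $n$, the intervals $K_i(n)$ decrease with $i$, and $J_i(n)\subseteq K_i(n)\setminus K_{i+1}(n)$. The intervals $J_0(n),J_1(n),\ldots$ follow each other from left to right and lie to the left of $a_n$. If $K_i(n)$ is nonempty, then $\min K_i(n)\le a_n\le\max K_i(n)+1$.

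Let $X$ be the set of minima of the nonempty intervals $J_i(n)$. It is recognizable, because the least words of each length in a regular language form a regular language \cite{Shallit}. For large $n$, the minima of the $J_i(n)$ with $i\le n/2$ are consecutive elements of $X$, with gaps between $cn^{e-2}$ and $Cn^{e-2}$. They span a real interval $G_n$ of length at least $cn^{e-1}$, whose endpoints are asymptotic to $\kappa n^e$.

The sequence $a_k$ is ultimately polynomial with leading term $\kappa k^e$. If $a_k\sim m\kappa n^e$, then $k\sim m^{1/e}n$ and
\[
a_{k+1}-a_k\sim e\kappa\,m^{1-1/e}n^{e-1}.
\]
On the other hand, $mG_n$ has length at least $cmn^{e-1}$. Suppose that $m$ is admissible. Replacing $m$ by a power, we may assume that for each large $n$, the middle third of $mG_n$ contains some $a_k$ with $k\sim m^{1/e}n$. Around this $a_k$, the gaps of $mX$ have order $k^{e-2}$, which tends to infinity. In particular, there is $y\in mX$ to the left of $a_k$ with $a_k-y=\Theta(k^{e-2})$.

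Fix $i$ and let $k$ be large. The part of $K_i(k)$ to the left of $a_k$ contains the $J_{i'}(k)$ for $i\le i'\le k/2$, so its length has order $k^{e-1}$. Thus $y\in K_i(k)$. The interval $K_{k-i}(k)$ stays within bounded distance of $a_k$, so $y\notin K_{k-i}(k)$. It follows that
\[
\rep(y)=uv^ib'w,\qquad b'\ne v,\qquad i+1+|w|=k,
\]
where now both $i$ and $|w|$ tend to infinity with $k$.

Let $\rep(mX)$ be accepted by a deterministic automaton with $E$ states, and let $H=E!$. If $i\ge E$, increasing $i$ by a multiple of $H$ does not change the state reached by $uv^i$. If $|w|\ge EH$, we can delete from $w$ a factor whose length is one of $H,2H,\ldots,EH$ without changing the last state of the run. We delete such factors repeatedly, and increase $i$ each time to keep the total length. This produces distinct words $uv^{i'}b'w'\in\rep(mX)$, and the last two satisfy $|w'|<2EH$. Their values lie in $K_{k-2EH}(k)$, hence within bounded distance of $a_k$. This contradicts the size of the gaps of $mX$ around $a_k$.
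\end{proof}

\subsection{Degree two}

Assume now that $e=2$. For every ray $\rho$, there is a rational number $\varphi_\rho$, its \emph{phase}, such that $x_\rho(n)-\kappa(n+\varphi_\rho)^2$ is ultimately constant. Every ray is contained in a ray $uv^*w$ with $|v|=1$, which has the same phase.

\begin{definition}\label{def:B}
We let $B\subseteq\Q/\Z$ be the set of phases of all rays, taken modulo $1$. For a system that is not normalized, we use any normalized system $S^{[t]}$.
\end{definition}

By \eqref{eq:exit}, an accepting path visits at most two states with a loop besides $q_0$. So $L$ is a finite union of words, of rays and of languages
\begin{equation}\label{eq:two}
u_0v_1^*u_1v_2^*u_2,
\end{equation}
where $v_1$ and $v_2$ label loops and $u_1$ begins with a letter other than $v_1$.

\begin{lemma}\label{lem:step}
For each language \eqref{eq:two}, there are integers $\lambda\ne0$ and $j_0$ such that, for all $i\ge0$ and $j\ge j_0$,
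\[
\val(u_0v_1^{i+1}u_1v_2^ju_2)-\val(u_0v_1^iu_1v_2^{j+1}u_2)=\lambda.
\]
\end{lemma}

\begin{proof}
Let $q=q_{u_0}$ and $r(j)=D_{q,u_1v_2^ju_2}(0)$. By \eqref{eq:rec}, the difference equals
\[
D_{q,v_1}(|u_1u_2|+j)+r(j)-r(j+1).
\]
The first term is ultimately constant by \eqref{eq:exit}. The sequence $r(j)$ is ultimately polynomial and at most $\ell_q(|u_1u_2|+j)=O(j)$, so it is ultimately affine. Thus the difference is ultimately constant. It is nonzero because the two words are distinct.
\end{proof}

In \eqref{eq:two}, we obtain a ray by fixing the exponent of $v_1$ or that of $v_2$. Changing the fixed exponent changes $x_\rho(n)$ by a bounded amount. This follows from Lemma~\ref{lem:step} for $v_1$. For $v_2$, it holds because only a suffix of bounded length is modified. So the phase does not change, and \emph{the set $B$ is finite and computable}.

\begin{proposition}\label{prop:two}
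If $e=2$, then an integer $m\ge2$ is admissible if and only if $m=s^2$ for a positive integer $s$ with $sB\subseteq B$.
\end{proposition}

\begin{proof}
Suppose that $m$ is admissible and let $\rho$ be a ray. Then $m\,\val(\rho)$ contains $\val(\rho')$ for some ray $\rho'$. For each large length $n'$ occurring in $\rho'$, there is an integer $n$ with $(n'+\varphi_{\rho'})^2=m(n+\varphi_\rho)^2+O(1)$. Hence
\[
\sqrt m\,(n+\varphi_\rho)-(n'+\varphi_{\rho'})\longrightarrow0.
\]
Comparing two consecutive lengths $n'$ shows that $\sqrt m$ is rational, hence an integer $s$. Then $s\varphi_\rho-\varphi_{\rho'}$ is a limit of integers, so it is an integer. Thus $sB\subseteq B$.

Conversely, assume that $m=s^2$ and $sB\subseteq B$. Let $\rho$ be a ray. Choose a ray $\rho'$ containing words of all large lengths such that $k=s\varphi_\rho-\varphi_{\rho'}$ is an integer. Then $mx_\rho(n)-x_{\rho'}(sn+k)$ is ultimately constant. So, up to finitely many elements, $m\,\val(\rho)$ is a translate of the set of values of a ray contained in $\rho'$. Hence it is recognizable.

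Within a language \eqref{eq:two}, membership in a regular language depends only on the two exponents, up to a threshold and a modulus. So every regular subset of $L$ is a finite union of words, of rays and of languages
\[
W=u_0v_1^{i_1}(v_1^H)^*u_1v_2^{j_1}(v_2^H)^*u_2\qquad\text{with }j_1\ge j_0.
\]
It remains to treat such a language $W$. By Lemma~\ref{lem:step}, the values of the words of a given length in $W$ form a finite arithmetic progression of difference $H|\lambda|$. Progressions of different lengths lie in disjoint intervals. Their lower endpoints form a set $X'$ and their upper endpoints a set $X''$, and both are sets of values of rays.

Thus $x\in m\,\val(W)$ if and only if there is $x'\in mX'$ such that $x\equiv x'\pmod{mH|\lambda|}$ and $x'\le x\le x''$, where $x''$ is the least element of $mX''$ with $x''\ge x'$. The sets $mX'$ and $mX''$ are recognizable, so $m\,\val(W)$ is recognizable by (F1).
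\end{proof}

\begin{example}
For $L=a^*b^*$, we have $\val(a^ib^j)=\frac12n(n+1)+j$ with $n=i+j$. So $B=\{\frac12\}$, and we recover the odd squares of \cite{LR}. For $L=a^*b^*\cup a^*c^*$, we find $B=\{0\}$, so the admissible integers are exactly the squares.
\end{example}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We first replace $S$ by a normalized system $S^{[t]}$. If the growth is exponential, we apply Theorem~\ref{thm:exp}. If it is polynomial, then $S$ is not of Pisot type. For $e=1$, the language is slender and the recognizable sets are exactly the ultimately periodic sets \cite{CRS}, so every $m$ is admissible. The cases $e=2$ and $e\ge3$ are Propositions~\ref{prop:two} and~\ref{prop:three}. All the conditions have been shown to be decidable.
\end{proof}

\section{A decision procedure}\label{sec:decision}

\subsection{A single system}

\begin{lemma}\label{lem:dilation}
Let $f\colon\N\to\N$ have a graph that is both $S$-recognizable and Presburger. If $f(n)-n$ is not bounded above, then $S$ is of Pisot type.
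\end{lemma}

\begin{proof}
On some progression we have $f(bk+r)=ak+r'$ for all large $k$, with integers $a>b\ge1$. By (F1), the set $\{(bk,ak)\colon k\in\N\}$ is recognizable, and so is the graph of $x\mapsto\lfloor\theta x\rfloor$ for $\theta=a/b$. Hence $\theta$ is admissible. By (F2), there is $i$ such that $\vv(n+i)>\lfloor\theta(\vv(n)-1)\rfloor$ for all large $n$, so the growth is exponential. Theorem~\ref{thm:exp} applies.
\end{proof}

The next proof extracts unary information from a set that is not definable from the order and congruences. This idea appears in the work of Milchior \cite{Milchior}.

\begin{proposition}\label{prop:single}
Given $S$ and an $S$-recognizable set $X\subseteq\N^d$, it is decidable whether $X$ is a Presburger set.
\end{proposition}

\begin{proof}
We first decide whether $S$ is of Pisot type. If it is, we compute an automaton for addition and test the sentence of Theorem~\ref{thm:Muchnik} by (F1). Assume now that it is not.

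An \emph{$n$-configuration} is a $d$-tuple over $[\![0,n-1]\!]\cup\{*\}$. Consider two $n$-configurations with their stars in the same places. A replacement of the stars by integers at least $n$ \emph{separates} them if exactly one of the two resulting tuples is in $X$. They are \emph{equivalent} if no replacement separates them.

Let $f(n)$ be the least integer at least $n$ such that any two inequivalent $n$-configurations with the same stars are separated by a replacement with values in $[\![n,f(n)]\!]$. It exists, since there are finitely many $n$-configurations. The function $f$ is first-order definable from $<$ and $X$, so its graph is recognizable. By (F2), applied to the relation $n\le y<f(n)$, we can decide whether $f(n)-n$ is bounded. If it is unbounded, then $X$ is not a Presburger set. For otherwise $f$ would have a Presburger graph, contrary to Lemma~\ref{lem:dilation}.

Suppose that $f(n)-n$ is bounded, and compute a bound $K$ by (F1). For each $n$, there are at most $2^d\,2^{(K+1)^d}$ equivalence classes. Number them according to their lexicographically least elements. Let $\mathbf t(n)$ be the table that records the following data:
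\begin{itemize}
\item the number of classes and the places of the stars in each class;
\item for each class and each subset of its stars, the number of the class of $(n+1)$-configurations obtained by replacing these stars by $n$;
\item for each class without stars, whether it is contained in $X$.
\end{itemize}
The second item is well defined by the definition of equivalence. There are finitely many possible tables, and each level set of $\mathbf t$ is effectively first-order definable from $<$ and $X$. So these level sets are recognizable, and by Theorem~\ref{thm:DM} we can decide whether $\mathbf t$ is ultimately periodic. We claim that this happens exactly when $X$ is a Presburger set.

If $X$ is a Presburger set, then so are the level sets, and $\mathbf t$ is ultimately periodic. Conversely, assume that $\mathbf t$ is ultimately periodic. Code $x\in\N^d$ by the word whose letter of index $n$ is $\{i\colon x_i=n\}$, for $0\le n\le\max_ix_i$. While reading this word, a finite automaton can keep track of the current table and of the class of the current configuration. So it can decide whether $x\in X$. Hence, once the relative order of the coordinates is fixed, membership in $X$ depends only on the least coordinate and on the gaps between successive coordinates, up to a threshold and a modulus. Thus $X$ is definable from the order and congruences.
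\end{proof}

Together with (F1) and Proposition~\ref{prop:adder}, the proof gives the dichotomy announced in the introduction.

\begin{corollary}
If $S$ is of Pisot type, then every Presburger set is $S$-recognizable. Otherwise, a Presburger set is $S$-recognizable if and only if it is first-order definable from the order and the predicates $x\equiv r\pmod m$.
\end{corollary}

This should be compared with the theorem of Charlier, Lacroix and Rampersad \cite{CLR} that the sets recognizable in \emph{all} systems are those recognizable in unary. Among Presburger sets, a single system that is not of Pisot type already imposes this restriction.

\subsection{Several systems}

\begin{proof}[Proof of Theorem~\ref{thm:decision}]
We use induction on the number of distinct systems among $S_1,\ldots,S_d$. The base case is Proposition~\ref{prop:single}. In general, write the tuples as $(x,y)$, where $x$ collects the coordinates attached to $S=S_1$. Let $X_x=\{y\colon(x,y)\in X\}$.

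If $X_x\ne X_{x'}$, let $y(x,x')$ be the lexicographically least tuple in their symmetric difference. For each coordinate $j$ of $y$, let $f_j(n)$ be the maximum of $y_j(x,x')$ over all such pairs with entries at most $n$, or $0$ if there is no such pair. The function $f_j$ is nondecreasing. It is first-order definable from $X$ and the orders, so its graph is $(S,S_j)$-recognizable. By (F1), we can decide whether it is bounded.

Suppose that all the $f_j$ are bounded. Then there are finitely many distinct sections $Y_1,\ldots,Y_k$, and we can compute automata for them and for the sets $C_i=\{x\colon X_x=Y_i\}$. We have $X=\bigcup_iC_i\times Y_i$, and $X$ is a Presburger set if and only if all the $C_i$ and $Y_i$ are. These sets involve fewer systems, so the induction hypothesis applies.

Suppose now that some $f=f_j$ is unbounded. If $X$ is a Presburger set, then $f$ is nondecreasing and has a Presburger graph, so $f(n+1)-f(n)$ is bounded and ultimately periodic. We test boundedness by (F2). If it holds, the level sets of $f(n+1)-f(n)$ are $S$-recognizable, and we test ultimate periodicity by Theorem~\ref{thm:DM}. If either test fails, then $X$ is not a Presburger set.

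Otherwise, we find by (F1) integers $a,b\ge1$ and a threshold beyond which $f(n+b)=f(n)+a$. Then $\{(bk,ak)\colon k\in\N\}$ is effectively $(S,S_j)$-recognizable. Write each coordinate attached to $S_j$ as $ak+r$ with $0\le r<a$, and replace it by the integer $bk$ represented in $S$. For each choice of the remainders, this transforms $X$ into an effectively recognizable set that does not involve $S_j$. The set $X$ is a Presburger set if and only if all these sets are, and the induction hypothesis applies.
\end{proof}

\section{The state complexity of $mX+r$}\label{sec:sc}

The \emph{state complexity} of a recognizable set $Y$ is the number of left quotients of $\#^*\rep(Y)$. It is $2m$ for the multiples of the Thue-Morse set by an odd $m$ \cite{CCM}, and $2m^2$ for $m\N$ in the Zeckendorf system \cite{CRRW}, when the digit $0$ is used for padding. We show that these exponents come from the degree of $\beta$. Related bounds for linear subsequences in the Zeckendorf system are studied in \cite{MRS}.

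\begin{proposition}
Let $S$ satisfy Definition~\ref{def:pisot} with $t=1$, let $g$ be the degree of $\beta$, and let $X\subseteq\N$ be $S$-recognizable. The state complexity of $mX+r$ is $O(m^g)$, uniformly in $r\in[\![0,m-1]\!]$. It is $\Theta(m^g)$ if $X$ is infinite with bounded gaps and $m$ ranges over the integers coprime to the norm of $\beta$.
\end{proposition}

\begin{proof}
By \eqref{eq:approx}, $V^+$ is spanned by $(\beta^n)_n$. So $\chi=PR$, where $P$ is the minimal polynomial of $\beta$ and $R\in\Z[Z]$ is coprime to $P$. We have $V=V'\oplus V''$ with $V'=\ker P(T)$ of dimension $g$ and $V''=\ker R(T)$, and both projections of $\Lambda$ are lattices. By \eqref{eq:approx}, the vectors $p_u-z_u(\beta^n)_n$ are bounded. In particular, the components of the $p_u$ in $V''$ take finitely many values.

\emph{Upper bound.} Fix a deterministic automaton for $\#^*\rep(X)$ and a word $v$. A word $vw\in\#^*L$ represents an element of $mX+r$ if and only if $\val(vw)=m\,\val(uw')+r$ for some $uw'\in\#^*\rep(X)$ with $|u|=|v|$ and $|w'|=|w|$. By \eqref{eq:approx}, this equality forces $|mz_u-z_v|\le Cm$. Call a word $u$ of length $|v|$ \emph{close} if it satisfies this inequality. The left quotient by $v$ is determined by $q_v$ and by the set of triples formed, for close $u$, by $q_u$, the state reached by $u$ in the automaton for $X$, and $mp_u-p_v$.

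If no word is close, the quotient is empty. Otherwise, fix a close word $u_0$. For close $u$, the differences $p_u-p_{u_0}$ are bounded, so they lie in a fixed finite set. Hence, once $mp_{u_0}-p_v$ is known, there are $O(1)$ possible quotients. This vector has norm $O(m)$. Its component in $V'$ takes $O(m^g)$ values and its component in $V''$ takes $O(1)$ values.

\emph{Lower bound.} Let $c_q=\lim_n\ell_q(n)\beta^{-n}$, and call $v$ \emph{large} if $c_{q_v}>0$. If $v$ is large, then $I_v(n)$ meets $mX+r$ for all large $n$. Let $v$ and $v'$ be large words with $q_v=q_{v'}$ and with the same left quotient. Then $p_v(n)\equiv p_{v'}(n)\pmod m$ for all large $n$. The integer sequence $f=R(T)(p_v-p_{v'})$ is annihilated by $P(T)$ and ultimately divisible by $m$. Since $P(0)$ is coprime to $m$, all its terms are divisible by $m$.

So $f/m$ is an integer sequence in $V'$. Its coefficient of $\beta^n$ is $\mu=R(\beta)(z_v-z_{v'})/m$, and the product of $\mu$ by a fixed positive integer is an algebraic integer. The other conjugates of $\mu$ are the other coefficients of $f/m$, which are $O(1/m)$. Taking the norm of $\mu$, we obtain that $z_v=z_{v'}$ or $|z_v-z_{v'}|\ge cm^g$.

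Finally, for the large words $v$ of length $k$, the intervals $[z_v,z_v+c_{q_v})$ have bounded lengths and partition $[0,c_{q_0}\beta^k)$. Taking $k$ large, we find $\Omega(m^g)$ large words with the same state and with distinct values $z_v$ in $[0,cm^g)$. Their left quotients are pairwise distinct.
\end{proof}

\section{Conclusion and perspectives}\label{sec:conclusion}

Theorem~\ref{thm:main} identifies the systems in which the state complexity of $mX+r$ is finite for all recognizable $X$, and Theorem~\ref{thm:decision} settles the multidimensional periodicity problem for abstract numeration systems. We end with three questions that our methods leave open.

First, we have not tried to control the cost of the procedure of Section~\ref{sec:decision}. In integer bases, with the least significant digit first, the problem can be solved in polynomial time \cite{Leroux}. Does the same hold in every abstract numeration system?

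Second, our arguments rely on $\theta>1$. We do not know whether a system of exponential growth must be of Pisot type when, for some $m\ge2$, the set $\{n\colon mn\in X\}$ is recognizable for every recognizable $X$.

Third, one may ask to decide whether $mX$ is recognizable for a \emph{given} set $X$ in a system that is not of Pisot type. When $X$ is the set of values of a ray, this is related to deciding whether the expansion of an algebraic number in a non-Pisot real base is ultimately periodic.

\end{document}
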